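\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\def\ov{\overline}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\X{{\sf X}}
\def\Y{{\sf Y}}
\def\T{{\sf T}}
\def\eps{\varepsilon}

\title{On $(\ell,k)$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on more than $\ell$ vertices is $(\ell,k)$-connected if the deletion of any $i<\ell$ vertices leaves a $k(\ell-i)$-edge-connected graph. For $\ell=2$ and $k\geq2$, Durand de Gevigney and Szigeti proved that a vertex of even degree can be completely split off, keeping this property, unless a parity obstacle is present. We extend their theorem to every $\ell$, provided that the number of neighbors of the vertex exceeds a polynomial in $\ell k$. Without a lower bound the statement fails for all $\ell\geq3$ and $k\geq2$. We derive a min-max formula for $(\ell,k)$-connectivity augmentation when the optimum is large, and a polynomial algorithm for all fixed $\ell$ and $k$. We also construct the $(2,k)$-connected graphs for odd $k$, the case missing from the construction of Durand de Gevigney and Szigeti.
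\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have loops and parallel edges. Following Kaneko and Ota \cite{KO}, a graph $G=(V,E)$ is \emph{$(\ell,k)$-connected} if $|V|>\ell$ and $G-W$ is $k(\ell-|W|)$-edge-connected for every $W\subseteq V$ with $|W|<\ell$. The case $\ell=1$ is $k$-edge-connectivity and the case $k=1$ is $\ell$-vertex-connectivity. The case $\ell=2$ is called $(2k,k)$-connectivity in the preprint version of \cite{DS}.
\medskip

The model for our results is edge-connectivity. A theorem of Lov\'asz \cite{L} says that, for $k\geq2$, a vertex of even degree can be completely split off without destroying the $k$-edge-connectivity between the other vertices. It yields a construction of the $k$-edge-connected graphs for even $k$; Mader \cite{M} found the additional operation needed for odd $k$. Frank \cite{F} showed that it also solves the augmentation problem, which asks for a smallest set of new edges that makes a given graph $k$-edge-connected.

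For $\ell=2$ this program was begun by Jord\'an \cite{J}, who treated the $(2,2)$-connected graphs. By a later theorem of Thomassen \cite{T}, these are the graphs having a $2$-vertex-connected orientation. Durand de Gevigney and Szigeti \cite{DS} proved, for every $k\geq2$, that a complete splitting-off preserving $(2,k)$-connectivity exists exactly when a certain obstacle does not. They deduced a min-max formula for augmentation and, for even $k$, a construction. They also showed that their two operations do not suffice for $k=3$. H\"orsch and Szigeti \cite{HS} then gave a fast algorithm for $(2,k)$-connectivity augmentation.

For general $\ell$, the results that we know of concern $k=1$. Jackson and Jord\'an \cite{JJ} solved the augmentation problem in polynomial time for each fixed $\ell$, with a min-max formula when the optimum is large. V\'egh \cite{V} solved the augmentation by one. Korhonen and Thorup \cite{KT} allow a prescribed set of candidate edges, at the price of a running time exponential in the optimum.
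\medskip

This paper treats all $\ell\geq2$ and $k\geq2$. Our main result, Theorem \ref{main}, extends the splitting-off theorem of \cite{DS} to $(\ell,k)$-connectivity, for a vertex whose number of neighbors exceeds a polynomial in $\ell k$. The obstacle keeps its form, except that its center becomes a set of vertices. By \cite{DS} no lower bound is needed for $\ell=2$, but we show that one is needed for every $\ell\geq3$. Next, Theorem \ref{constr} constructs the $(2,k)$-connected graphs for odd $k\geq3$, using one more operation. Lastly, Theorem \ref{aug} solves the $(\ell,k)$-connectivity augmentation problem for arbitrary input graphs when $\ell$ and $k$ are fixed.

The proof in \cite{DS} relies on the fact that a relevant cut contains at most one vertex. We argue differently. We show that there are so many ways to split off almost all the edges that one of them leaves no small balanced cut. The remaining edges are then absorbed by exchanges with edges created earlier. Undoing earlier splittings is an idea used in \cite{JJ}.

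\section{Definitions}

Throughout, $\ell\geq2$ and $k\geq2$ are integers. We set
\[
\lambda=\ell k,\qquad q=(\lambda+2)^3+1,\qquad \Delta=2q\lambda^2,\qquad g(p)=(400\,pq\Delta)^2,
\]
\[
n_1=g(3\lambda),\qquad n_2=g(n_1)+1 .
\]
Thus $n_1$ and $n_2$ are polynomials in $\lambda$. We have not tried to optimize them.

Our notation is mostly that of \cite{DS}. A \emph{bi-set} of $V$ is a pair $\X=(X_O,X_I)$ with $X_I\subseteq X_O\subseteq V$. It has \emph{inner-set} $X_I$, \emph{outer-set} $X_O$ and \emph{wall} $w(\X)=X_O\setminus X_I$. Its \emph{sides} are $X_I$ and $V\setminus X_O$, and it is \emph{non-trivial} if both are non-empty. Exchanging the sides gives the \emph{complement} $\ov{\X}$. Intersection $\sqcap$, union $\sqcup$ and inclusion $\sqsubseteq$ are taken in each coordinate. Bi-sets with disjoint inner-sets are \emph{innerly-disjoint}. An edge \emph{enters} $\X$ if it has one end in $X_I$ and the other outside $X_O$. If $\hat d_G(\X)$ edges of a graph $G$ enter $\X$, we put
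\[
f_G(\X)=\hat d_G(\X)+k|w(\X)|.
\]
A non-trivial bi-set is \emph{tight} in $G$ if $f_G(\X)=\lambda$ and \emph{deficient} in $G$ if $f_G(\X)<\lambda$. So a graph on more than $\ell$ vertices is $(\ell,k)$-connected if and only if it has no deficient bi-set. A set $U\subseteq V$ is \emph{safe} in $G$ if $f_G(\X)\geq\lambda$ whenever $X_I\neq\emptyset$ and $X_O\subseteq U$. We write $\delta_G(U)$ for the set of edges leaving $U$, $d_G(U)$ for its size, and $d_G(v,U)$ for the number of edges between a vertex $v\notin U$ and $U$.

The letter $H$ stands for a graph on $V+s$, where $|V|>\ell$ and there is no loop at $s$. Then $G$ denotes $H-s$, all bi-sets are bi-sets of $V$, and ``deficient'' refers to $G$. The set of neighbors of $s$ is $N_H(s)$. We call $H$ \emph{$(\ell,k)$-connected in $V$} if $f_H(\X)\geq\lambda$ for all non-trivial $\X$. It is \emph{$s$-minimal} if it has this property but loses it when any edge at $s$ is deleted.

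To \emph{split off} two edges $su,sv$ is to replace them by an edge $uv$. A \emph{complete splitting-off} splits off all the edges at $s$ in pairs and removes $s$. A pair, or a complete splitting-off, is \emph{admissible} if the result is $(\ell,k)$-connected in $V$. The reverse of a complete splitting-off is called \emph{pinching}.

\section{Preliminaries}

We use three standard facts without further mention (see \cite{DS}). In any graph, $f$ is submodular:
\[
f(\X)+f(\Y)\geq f(\X\sqcap\Y)+f(\X\sqcup\Y).
\]
In a graph with vertex set $V$, we have $f(\X)=f(\ov{\X})$. A splitting-off at $s$ never increases $f_H(\X)$. We also need two classical theorems.

\begin{theo}\label{classic}
Let $K$ be a graph on $U+s$ in which $s$ has even degree and no loop.
\begin{itemize}
\item[(a)] {\rm (Lov\'asz \cite{L})} If $d_K(A)\geq2$ for all non-empty $A\subsetneq U$, then some complete splitting-off at $s$ gives a $2$-edge-connected graph.
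\item[(b)] {\rm (Mader \cite{M})} If $K$ is $2$-edge-connected, then some complete splitting-off at $s$ preserves the maximum number of edge-disjoint paths between any two vertices of $U$.
\end{itemize}
\end{theo}

\begin{claim}\label{basic}
Let $H$ be $(\ell,k)$-connected in $V$.
\begin{itemize}
\item[(a)] Both sides of a deficient bi-set meet $N_H(s)$.
\item[(b)] If $H$ is $s$-minimal, then every edge at $s$ enters a tight bi-set, and $d_H(s,v)\leq\lambda$ for all $v\in V$.
\item[(c)] If $d_H(s)>\lambda^2$ and $d_H(s,v)\leq\lambda$ for all $v\in V$, then $f_H(\X)>\lambda$ whenever $X_O=V$. In particular, $V$ is safe in $H$.
\end{itemize}
\end{claim}
\begin{proof}
Parts (a) and (b) follow from the definitions. If $X_O=V$, then each neighbor of $s$ contributes to $f_H(\X)$, and in (c) there are more than $\lambda$ neighbors.
\end{proof}

\section{Blocking bi-sets}

A bi-set $\X$ is \emph{dangerous} in $H$ if $f_H(\X)\leq\lambda+1$, the set $X_I$ is non-empty and induces a connected subgraph, and every vertex of $w(\X)$ has a neighbor in $X_I$. This differs from the use of the word in \cite{DS}. A dangerous bi-set remains dangerous after a splitting-off. If $d_H(s,v)\leq\lambda$ for all $v\in V$, then $k\geq2$ gives, for every dangerous $\X$,
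\begin{equation}\label{few}
d_H(s,X_O)\leq\hat d_H(\X)+\lambda|w(\X)|\leq\tfrac{\lambda}{2}f_H(\X)\leq\lambda^2 .
\end{equation}

\begin{claim}\label{conn}
Suppose that $X_I\neq\emptyset$, $X_O$ is safe, $|w(\X)|<\ell$ and $f(\X)\leq\lambda+1$. Then $\X$ is dangerous.
\end{claim}
\begin{proof}
Let $r=\lambda-k|w(\X)|\geq2$. Suppose that $X_I$ has a partition into two non-empty sets with no edge between them. By safety each of them, taken with the wall $w(\X)$, is entered by at least $r$ edges. Then $f(\X)\geq\lambda+r$, a contradiction. If a vertex of the wall had no neighbor in $X_I$, removing it from $X_O$ would give a bi-set of value at most $\lambda+1-k<\lambda$.
\end{proof}

The next lemma is a form of the anti-isolation lemma (see \cite{PW,HSW}) for nearly minimum cuts; compare also \cite{R}. We prove it by the branching argument known from the theory of important separators \cite{Marx}.

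\begin{lemma}\label{cover}
Let $z\in V$ and let $\D$ be a family of dangerous bi-sets of $H$ whose inner-sets contain $z$. Suppose that every union of at most $q$ of their outer-sets is safe. Then the union of all their outer-sets is the union of at most $q$ of them.
\end{lemma}
\begin{proof}
Otherwise a minimal subfamily with the same union provides $\X^1,\dots,\X^q\in\D$ and vertices $x_1,\dots,x_q$ such that $x_i\in X^j_O$ if and only if $i=j$. The set $U=\bigcup_iX^i_O$ is safe.

We build a digraph with a node $\sigma$ and two nodes $u^-,u^+$ for each $u\in U$. It has $k$ parallel arcs from $u^-$ to $u^+$. For each $u\in U$ and each edge $uv$ of $H$, it has an arc from $u^+$ to $v^-$ if $v\in U$, and from $u^+$ to $\sigma$ otherwise. It also has the $q$ \emph{special} arcs $x_i^-\sigma$. All node sets below avoid $\sigma$. Let $\kappa(S)$ be the least out-degree of a node set containing $S$.

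For a bi-set $\Y$ with $Y_O\subseteq U$, let $\Y^*=\{u^-:u\in Y_O\}\cup\{u^+:u\in Y_I\}$. Exactly $f_H(\Y)$ non-special arcs leave $\Y^*$. Any node set can be brought to this form by adding $u^-$ whenever it contains $u^+$, and this creates no leaving non-special arc. Hence $\kappa(\{z^+\})\geq\lambda$.

Call a special arc \emph{visible from $S$} if some set $M\supseteq S$ of out-degree at most $\lambda+2$ contains a directed path from $S$ to its tail. Since the $\X^i$ are dangerous, the sets $(\X^i)^*$ show that all $q$ special arcs are visible from $\{z^+\}$. We get a contradiction by proving that at most $(\lambda+2)^{\lambda+3-\kappa(S)}$ arcs are visible from any set $S$.

We use downward induction on $\kappa(S)$. No arc is visible if $\kappa(S)>\lambda+2$. Otherwise, let $S'\supseteq S$ be a maximal set of out-degree $\kappa(S)$. Consider a visible arc $e$, with its set $M$ and its path. The path followed by $e$ contains an arc $e'$ that leaves $S'$; let $y$ be the head of $e'$. If $y=\sigma$, then $e=e'$. If not, then $e$ is visible from $S'+y$, because $M\cup S'$ has out-degree at most $\lambda+2$ by submodularity. Moreover $\kappa(S'+y)>\kappa(S)$. So each of the at most $\lambda+2$ arcs leaving $S'$ accounts for at most $(\lambda+2)^{\lambda+2-\kappa(S)}$ visible arcs.
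\end{proof}

\begin{lemma}\label{many}
Let $H$ be $(\ell,k)$-connected in $V$, with $d_H(s)>\lambda^2$ and $d_H(s,v)\leq\lambda$ for all $v\in V$. Every non-empty set $R$ of edges at $s$ contains an edge that forms a non-admissible pair with at most $\Delta$ other edges of $R$.
\end{lemma}
\begin{proof}
By Claim \ref{basic}(c), $V$ is safe. Draw an arrow from $su$ to $sv$ if some dangerous $\X$ satisfies $u\in X_I$ and $v\in X_O$. By Lemma \ref{cover} and \eqref{few}, at most $q\lambda^2$ arrows start at each edge.

Suppose that splitting off $su,sv$ makes the value of a non-trivial bi-set $\X$ smaller than $\lambda$. Then $|w(\X)|<\ell$ and $f_H(\X)\leq\lambda+1$, so $\X$ is dangerous by Claim \ref{conn}. Also $u,v\in X_O$, and one of them is in $X_I$. So every non-admissible pair carries an arrow. There are thus at most $q\lambda^2|R|=\Delta|R|/2$ such pairs in $R$, and the lemma follows by averaging.
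\end{proof}

\section{Obstacles}

Let $H$ be $(\ell,k)$-connected in $V$, with $d_H(s)$ even. An \emph{obstacle} at $s$ is a pair $(W,\C)$ such that
\begin{eqnarray}
&&W\subseteq V\text{ and }d_H(s,W)\text{ is odd},\label{o1}\\
&&\C\text{ is a family of pairwise innerly-disjoint tight bi-sets},\label{o2}\\
&&W\subseteq w(\X)\text{ and }X_I\cap N_H(s)\neq\emptyset\text{ for all }\X\in\C,\label{o3}\\
&&N_H(s)\setminus W\subseteq\textstyle\bigcup_{\X\in\C}X_I.\label{o4}
\end{eqnarray}
We call $W$ its \emph{center}. The family $\C$ is non-empty by parity, so $1\leq|W|\leq\ell-1$. For $\ell=2$ the center is a single vertex $t$ and we recover the $t$-star obstacles of \cite{DS}. The main theorem of that paper reads as follows. We use it only in Section \ref{secconstr}.

\begin{theo}[Durand de Gevigney and Szigeti \cite{DS}]\label{DS}
Let $H$ be $(2,k)$-connected in $V$, with $k\geq2$ and $d_H(s)\geq4$ even. Then $H$ has an admissible complete splitting-off if and only if it has no obstacle at $s$.
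\end{theo}

The following lemma is where obstacles will come from.

\begin{lemma}\label{minimal}
Let $H$ be $s$-minimal, with $d_H(s)\geq\lambda(\lambda+2)$. Let $\C$ be the family of maximal tight bi-sets whose inner-set meets $N_H(s)$.
\begin{itemize}
\item[(a)] The members of $\C$ are dangerous and pairwise innerly-disjoint, and their inner-sets cover $N_H(s)$.
\item[(b)] If $t\in V$ is outside the wall of some member of $\C$, then there is an edge $su$ such that $H-su+ut$ is $(\ell,k)$-connected in $V$. The members of $\C$ are dangerous in this graph too.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If the inner-sets of two tight bi-sets meet, then their union has value at most $\lambda$. By Claim \ref{basic}(b) and (c) it is non-trivial, hence tight. So the members of $\C$ are innerly-disjoint, and each $\T\in\C$ includes every tight bi-set whose inner-set meets $T_I$. The covering property follows from Claim \ref{basic}(b). A member of $\C$ is entered by an edge, so its wall has fewer than $\ell$ vertices and Claim \ref{conn} applies.

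(b) We first find $\T\in\C$ with $t\notin T_O$. Take $\X\in\C$ with $t\notin w(\X)$; we may assume that $t\in X_I$. Then $t$ has at most $\lambda$ neighbors in $V\setminus X_I$. Any other member of $\C$ whose outer-set contains $t$ has $t$ in its wall, so its inner-set contains one of these neighbors. Hence $t$ is in at most $\lambda+1$ outer-sets. Since $|\C|\geq d_H(s)/\lambda\geq\lambda+2$, the bi-set $\T$ exists.

Take an edge $su$ with $u\in T_I$. Replacing $su$ by $ut$ changes each value by at most one, and lowers the value of $\Y$ only if $u\in Y_I$ and $t\in Y_O$. Such a $\Y$ is not included in $\T$, so it is not tight. Both assertions follow.
\end{proof}

\section{A general splitting-off theorem}

Let $p\geq3\lambda$ be an integer. We say that $H$ is \emph{$p$-good} if it is $(\ell,k)$-connected in $V$, $d_H(s)$ is even and at least $g(p)$, $d_H(s,v)\leq\lambda$ for all $v\in V$, and one of the following holds:
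\begin{itemize}
\item[(A)] every neighbor of $s$ is in the inner-set of a dangerous bi-set;
\item[(B)] some set of at most $p$ vertices meets the inner-set of every deficient bi-set.
\end{itemize}
Most of this section shows that a $p$-good graph has an admissible complete splitting-off. Until Theorem \ref{main} we fix a $p$-good graph $H$ and write
\[
m=d_H(s),\qquad\mu(U)=d_H(s,U),\qquad\eps=\frac1{8pq}.
\]
The function $\mu$ always refers to $H$, even after edges have been split off. Since $m/\ln m\geq\sqrt m\geq400\,pq\Delta$,
\begin{equation}\label{large}
\eps m\geq50\Delta\ln m .
\end{equation}
By Claim \ref{basic}(c), $V$ is safe in $H$. So, if $|W|<\ell$, every component $P$ of $G-W$ satisfies
\begin{equation}\label{comp}
\mu(P)\geq k(\ell-|W|)\geq2 .
\end{equation}
We call $H$ \emph{scattered} if $G-W$ has more than $2m/5$ components for some $W$ with $|W|<\ell$. This case is treated directly.

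\begin{lemma}\label{scattered}
If $H$ is scattered, then it has an admissible complete splitting-off.
\end{lemma}
\begin{proof}
Take such a set $W$, and call a component $P$ of $G-W$ a \emph{bead} if $\mu(P)=2$. By \eqref{comp} the other components have $\mu\geq3$, so there are more than $m/5$ beads. Hence $k=2$ and $|W|=\ell-1$. By Claim \ref{conn} applied to $(P\cup W,P)$, each vertex of $W$ has a neighbor in each bead $P$.

Every component of $G-W$ is the inner-set of a deficient bi-set, so (B) fails and (A) holds. A vertex of $W$ is joined to $s$ by more than $m/5>\lambda+1$ internally disjoint paths, so it is not in the inner-set of a dangerous bi-set. Therefore $\mu(W)=0$.

We \emph{reserve} $\Delta$ beads, and let $U$ be the union of the other components of $G-W$. Split off admissible pairs of edges between $s$ and $U$ as long as possible, and let $H'$ be the result. The degree of $s$ stays at least $2\Delta$. So $V$ is safe in $H'$ and, by Lemma \ref{many} and parity, $d_{H'}(s,U)\leq\Delta$. By safety, every non-empty subset of $U$ has degree at least $2$ in $H'[U+s]$. Apply Theorem \ref{classic}(a) to this graph; it creates at least one and at most $\Delta/2$ edges. Distribute the reserved beads among these edges, at least one to each. Replace each such edge $uv$ by a chain that runs from $u$ to $v$ through its beads, each bead being entered and left at the ends of its two edges to $s$. This describes a complete splitting-off of $H$. Let $G^*$ be the resulting graph on $V$.

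The graph $G^*-W$ is $2$-edge-connected. Indeed, contracting the reserved beads turns it into a subdivision of a $2$-edge-connected graph. Moreover, by safety, a cut-edge of a reserved bead separates the ends of its two edges to $s$, so it lies on a cycle of $G^*-W$.

Suppose that $f_{G^*}(\X)<\lambda$ for a non-trivial $\X$. Then $|w(\X)|\leq|W|$ and $w(\X)\neq W$. Taking the complement if necessary, we may assume that some vertex of $W$ is outside $X_O$. Since $\Delta>2\lambda$, some reserved bead $Q$ contains no vertex of $w(\X)$ and no end of an edge entering $\X$. As $Q$ is connected and adjacent to all vertices of $W$, we get $Q\cap X_O=\emptyset$ and then $W\cap X_I=\emptyset$.
\medskip

\textbf{Case 1} $X_I$ meets a reserved bead $P$. Let $\Y=(X_O\cap(P\cup W),X_I\cap P)$. Its wall is $w(\X)\cap(P\cup W)$. In $H$ it is entered by $i\leq2$ edges at $s$, and otherwise only by edges inside $P\cup W$ that enter $\X$. If $w(\X)\not\subseteq P\cup W$, then $f_{G^*}(\X)\geq f_H(\Y)-i+k\geq\lambda$. Otherwise, take two edge-disjoint paths from $P$ to $Q$ in $G^*-W$, each meeting $P$ only in its first vertex. They start with the two edges of $G^*-W$ that leave $P$, so $i$ of them start in $X_I$. These $i$ paths avoid $w(\X)$, so each contains an edge that enters $\X$ and is not inside $P\cup W$. Again $f_{G^*}(\X)\geq f_H(\Y)\geq\lambda$, a contradiction.
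\medskip

\textbf{Case 2} $X_I$ meets no reserved bead. Obtain $\Y$ from $\X$ by removing the vertices of the reserved beads from $X_O$. An edge of $H'-s$ entering $\Y$ also enters $\X$. An edge of $H'$ from $s$ to $X_I$ has become an edge from $X_I$ to a reserved bead, which enters $\X$ or ends in $w(\X)\setminus w(\Y)$. Each vertex of the latter set receives at most $2=k$ such edges. Hence $f_{G^*}(\X)\geq f_{H'}(\Y)\geq\lambda$, a contradiction.
\end{proof}

In the other case we count. The number of deficient bi-sets is not bounded in terms of $m$, so we first select representatives. The next claim is a weak, elementary version of the cut-covering results of Kratsch and Wahlstr\"om \cite{KW}. The \emph{boundary} of a bi-set is the pair formed by its wall and the set of edges of $G$ entering it.

\begin{claim}\label{list}
There is a list of at most $m^{3\lambda}$ boundaries of deficient bi-sets with the following property. For every deficient $\X$, some bi-set $\Y$ whose boundary is in the list satisfies $N_H(s)\cap X_I\subseteq Y_I$ and $N_H(s)\setminus X_O\subseteq V\setminus Y_O$.
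\end{claim}
\begin{proof}
For disjoint non-empty sets $A,B\subseteq N_H(s)$, let $c(A,B)$ be the minimum of $f_G(\Y)$ subject to $A\subseteq Y_I$ and $B\cap Y_O=\emptyset$. The minimizers are closed under $\sqcap$ and $\sqcup$; let $\Y(A,B)$ be the smallest one. We list the boundaries of the $\Y(A,B)$ with $|A|\leq2\lambda$, $|B|\leq\lambda$ and $c(A,B)<\lambda$.

Given $\X$, let $A=N_H(s)\cap X_I$ and $B=N_H(s)\setminus X_O$. These sets are non-empty by Claim \ref{basic}(a), and $c=c(A,B)<\lambda$. By the max-flow min-cut theorem, $G$ has $c$ edge-disjoint paths from $A$ to $B$, with no inner vertex in $A\cup B$, that use each other vertex at most $k$ times. Choose non-empty sets $A_0\subseteq A$ and $B_0\subseteq B$ of size at most $\lambda$ that contain their ends. Then $c(A',B_0)=c$ whenever $A_0\subseteq A'\subseteq A$.

For $a\in A$ let $\Y^a=\Y(A_0+a,B_0)$, and let $\Y$ be the union of the $\Y^a$. Then $f_G(\Y)=c$ and $A\subseteq Y_I$. Each $\Y^a$ is included in $\Y(A,B)$, so $B\cap Y_O=\emptyset$. Each of the at most $c$ vertices and edges in the boundary of $\Y$ is in the boundary of some $\Y^a$. Add one such $a$ to $A_0$ for each of them, obtaining $A'$. Then $\Y^a\sqsubseteq\Y(A',B_0)\sqsubseteq\Y$ for all $a\in A'$, so the boundary of $\Y(A',B_0)$ contains that of $\Y$. Both bi-sets have value $c$, so the two boundaries are equal.
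\end{proof}

A \emph{pairing} is a partition of the $m$ edges at $s$ into pairs. We identify a pair $su,sv$ with the edge $uv$ that it would create. A pairing is \emph{almost admissible} if all but $\Delta/2$ of its pairs can be split off so that the result is $(\ell,k)$-connected in $V$. It is \emph{expanding} if at least $2\Delta$ of its edges enter each deficient bi-set both of whose sides have $\mu\geq\eps m$. The second estimate in the next proof follows the usual argument for the connectivity of random regular graphs (see \cite{B}).

\begin{lemma}\label{count}
If $H$ is not scattered, then some pairing is both almost admissible and expanding.
\end{lemma}
\begin{proof}
There are $(m-1)(m-3)\cdots1$ pairings. Consider the following process. While $s$ has degree $d>\Delta$, take the first edge at $s$, in some fixed order, that has at least $d-1-\Delta$ admissible partners, and split it off with one of them. Such an edge exists by Lemma \ref{many}. Pair the last $\Delta$ edges arbitrarily. Different choices of partners give different pairings, so at least $(m-1-\Delta)(m-3-\Delta)\cdots1$ pairings are almost admissible. Thus a uniformly random pairing is almost admissible with probability at least $m^{-\Delta/2}$. We show that it fails to be expanding with probability at most $m^{-\Delta}$.

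Suppose that $\X$ shows that a pairing is not expanding. Take $\Y$ from Claim \ref{list}, with boundary $(W,C)$, and let $A$ be a side of $\Y$ with the smaller value of $\mu$. Then $A$ is a union of components of $G-W-C$, and $\eps m\leq\mu(A)\leq m/2$. An edge of the pairing that leaves $A$ either enters $\X$ or has an end in $w(\X)$. So at most $2\Delta+\lambda^2\leq3\Delta$ of its edges leave $A$.

Fix $(W,C)$ in the list and an integer $j$ with $\eps m\leq j\leq m/2$. Put
\[
x=\sqrt{\frac{j}{m-j}}\leq1,\qquad\beta=x^{-j}(1+x^2)^{m/2}.
\]
Then $\beta^2=m^m/(j^j(m-j)^{m-j})$, and a standard estimate gives $\binom mj\geq\beta^2/(m+1)$.

At most $2\lambda$ components of $G-W-C$ contain an end of an edge of $C$. The others are components of $G-W$, so there are at most $2m/5$ of them and they satisfy \eqref{comp}. Hence the number of unions $A$ of components with $\mu(A)=j$ is at most
\[
x^{-j}\prod_P\bigl(1+x^{\mu(P)}\bigr)\leq4^\lambda x^{-j}(1+x^2)^{2m/5}=4^\lambda\beta\Bigl(1-\frac jm\Bigr)^{m/10}\leq4^\lambda\beta e^{-j/10},
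\]
where $P$ ranges over the components of $G-W-C$.

Fix such a set $A$. By symmetry, the probability that at most $3\Delta$ edges of the pairing leave $A$ equals the proportion of the $j$-element sets of edges at $s$ that cut at most $3\Delta$ pairs of a fixed pairing. Such a set consists of at most $3\Delta$ single edges and $h\leq j/2$ whole pairs, and $\binom{m/2}{h}\leq x^{-2h}(1+x^2)^{m/2}\leq\beta$. So the probability is at most $(m+1)^{3\Delta}\beta/\binom mj\leq(m+1)^{3\Delta+1}/\beta$.

Summing over $(W,C)$, $j$ and $A$, and using \eqref{large}, we find that the pairing is not expanding with probability at most
\[
m^{3\lambda+1}\,4^\lambda\,(m+1)^{3\Delta+1}\,e^{-\eps m/10}\leq m^{4\Delta}\,m^{-5\Delta}=m^{-\Delta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{good}
Every $p$-good graph $H$ has an admissible complete splitting-off.
\end{lemma}
\begin{proof}
By Lemmas \ref{scattered} and \ref{count}, we may assume that there is an almost admissible expanding pairing $\Pi$. We start from the graph $H'$ that is $(\ell,k)$-connected in $V$ and is obtained by splitting off all but $\Delta/2$ pairs of $\Pi$. By Claim \ref{basic}(c),
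\begin{equation}\label{inv}
f_{H'}(\X)\geq\lambda\quad\text{whenever }X_I\neq\emptyset\text{ and }\mu(X_I)\leq m/2 .
\end{equation}
An \emph{exchange} takes two edges $su,sv$ and an edge $ab$ created by a splitting-off, and replaces these three edges by $ua$ and $vb$. The result is again obtained from $H$ by splitting off edges. We perform $\Delta/2$ exchanges, each preserving \eqref{inv}. This suffices: at the end $s$ is isolated, and \eqref{inv} applies to each non-trivial bi-set or to its complement.

So let $H'$ be the current graph and let $su,sv$ be two of its edges. We define a set $Z$ of at most $p$ vertices. If (B) holds, $Z$ is the set given there. Otherwise, by (A), there are bi-sets $\T^u$ and $\T^v$, dangerous in $H$ and hence in $H'$, with $u\in T^u_I$ and $v\in T^v_I$. In this case $Z$ consists of $u$, $v$, the neighbors of $u$ in $V\setminus T^u_I$ and the neighbors of $v$ in $V\setminus T^v_I$, all taken in $H'$. Since $su$ enters $\T^u$ and $sv$ enters $\T^v$, we have $|Z|\leq2\lambda+2\leq p$.

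Let $\D$ be the family of bi-sets $\X$ that are dangerous in $H'$ and satisfy $X_I\cap Z\neq\emptyset$ and $\mu(X_O)\leq2\eps m$. Let $D$ be the union of their outer-sets. Since $2q\eps m\leq m/2$, any union of at most $q$ of these outer-sets is safe in $H'$ by \eqref{inv}. Lemma \ref{cover}, applied to each $z\in Z$, gives $\mu(D)\leq2pq\eps m=m/4$. At least $(m-\Delta)/2>m/4$ edges of $H'$ were created by splitting-off, so one of them, $ab$, has no end in $D$. Let $H''$ be the result of the exchange on $su,sv,ab$.

Suppose that $\X$ violates \eqref{inv} in $H''$. Then $|w(\X)|<\ell$, so $\mu(w(\X))\leq\lambda^2$ and $\mu(V\setminus X_O)\geq m/2-\lambda^2\geq\eps m$. In particular $\X$ is non-trivial, and so it is deficient. All but at most $\Delta$ edges of $\Pi$ are present in $H''$. As $\Pi$ is expanding and $\Delta\geq\lambda$, it follows that $\mu(X_I)<\eps m$. Hence
\begin{equation}\label{tiny}
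\mu(X_O)\leq\eps m+\lambda^2\leq2\eps m-\lambda^2 .
\end{equation}
If $su$, $sv$ and $ab$ all enter $\X$, then so does $ua$ or $vb$. Thus the exchange lowers the value of $\X$ by at most $2$, and $\X$ is dangerous in $H'$ by Claim \ref{conn}. The exchange does not change this value if $a,b\notin X_O$. So $X_O$ contains $a$ or $b$, and $\X$ is included in no member of $\D$. In particular $X_I\cap Z=\emptyset$. Under (B), this is already a contradiction.

Otherwise $u,v\in Z$, so $u,v\notin X_I$. As the value of $\X$ has dropped below $\lambda$, we have $f_{H'}(\X)=\lambda$, the edge $ab$ enters $\X$, and neither $ua$ nor $vb$ does. By symmetry we may assume that $a\in X_I$, and then $u\in w(\X)$. Since $\X$ is dangerous, $u$ has a neighbor in $X_I$ in the graph $H'$. This neighbor is not in $Z$, so it is in $T^u_I$. By submodularity and \eqref{inv},
\[
f_{H'}(\X\sqcup\T^u)\leq\lambda+(\lambda+1)-f_{H'}(\X\sqcap\T^u)\leq\lambda+1 .
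\]
As $\X$ and $\T^u$ are dangerous and their inner-sets meet, $\X\sqcup\T^u$ is dangerous in $H'$. Its inner-set contains $u$, so by \eqref{few} and \eqref{tiny} it belongs to $\D$. But it includes $\X$, a contradiction.
\end{proof}

Our main result follows.

\begin{theo}\label{main}
Let $\ell\geq2$ and $k\geq2$. Let $H$ be $(\ell,k)$-connected in $V$, with $d_H(s)$ even and $|N_H(s)|\geq n_2$. Then $H$ has an admissible complete splitting-off at $s$ if and only if it has no obstacle at $s$.
\end{theo}
\begin{proof}
Let $(W,\C)$ be an obstacle. By \eqref{o1}, every complete splitting-off contains a pair $st,su$ with $t\in W$ and $u\notin W$. By \eqref{o2}--\eqref{o4}, some tight bi-set has $u$ in its inner-set and $t$ in its wall. This pair lowers its value to $\lambda-1$, and the other pairs cannot raise it.

Conversely, suppose that there is no obstacle. Delete edges at $s$ until an $s$-minimal graph $H_0$ is reached. We construct a graph $H_1$ that is $p$-good for some $p$ and arises from $H$ by deleting edges at $s$ and splitting off at most one pair. Lemma \ref{good} then finishes the proof, since the deleted edges are even in number and can be paired arbitrarily. Recall that $d_{H_0}(s,v)\leq\lambda$ for all $v\in V$.
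\medskip

\textbf{Case 1} $d_{H_0}(s)<n_1$. Put back one edge to each vertex of $N_H(s)\setminus N_{H_0}(s)$, omitting one of them if this is needed to make the degree of $s$ even. In the resulting graph $H_1$, this degree is at least $n_2-1=g(n_1)$. By Claim \ref{basic}(a), the set $N_{H_0}(s)$ shows that (B) holds with $p=n_1$.
\medskip

\textbf{Case 2} $d_{H_0}(s)\geq n_1$ is even. By Lemma \ref{minimal}(a), $H_1=H_0$ is $3\lambda$-good.
\medskip

\textbf{Case 3} $d_{H_0}(s)\geq n_1$ is odd. Let $\C$ be the family of Lemma \ref{minimal} for $H_0$, and let $W\subseteq V$ be the set of ends of the deleted edges. Suppose that the wall of every member of $\C$ contains $W$. Then these members are tight in $H$. Also $N_{H_0}(s)\cap W=\emptyset$, so $d_H(s,W)$ is the number of deleted edges, which is odd. Thus $(W,\C)$ is an obstacle, a contradiction. So Lemma \ref{minimal}(b) applies to some $t\in W$. The graph $H_1=H_0-su+ut$ that it provides comes from $H_0+st$ by a splitting-off and satisfies (A). Since $n_1$ is even, $d_{H_1}(s)\geq n_1$, and $H_1$ is $3\lambda$-good.
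\end{proof}

The hypothesis on $|N_H(s)|$ cannot be dropped for any $\ell\geq3$ and $k\geq2$. Take a set $K$ of $2\ell$ vertices, any two of which are joined by $\lambda$ edges. In $K$ choose disjoint sets $A_1,A_2$ of size $\ell-2$ and a further vertex $u$. Add vertices $v_1,v_2$ joined by $\lambda$ edges, and join $v_i$ to each vertex of $A_i$ by $k$ edges. This is $G$. Join $s$ to each of $v_1,v_2$ by $k$ edges, and to $u$ by $2\lceil k/2\rceil$ edges.

One side of a deficient bi-set $\X$ lies in $\{v_1,v_2\}$. If it is $\{v_i\}$, then $v_{3-i}$ is in the wall, and each vertex of $A_i+v_{3-i}$ contributes $k$ to $f_G(\X)$. If it is $\{v_1,v_2\}$, each vertex of $A_1\cup A_2$ does. In both cases these contributions add up to at least $\lambda-k$, so $u\notin w(\X)$. Hence $H$ is $(\ell,k)$-connected in $V$. No edge can enter both $(\{v_1,v_2\},\{v_1\})$ and $(\{v_1,v_2\},\{v_2\})$, and each needs $k$ new edges. As $d_H(s)/2=\lceil3k/2\rceil<2k$, no complete splitting-off is admissible. Yet there is no obstacle. For even $k$, \eqref{o1} cannot hold. For odd $k$, the members of an obstacle are deficient, so $u$ is not in the center, and the member containing $u$ would have value at least $(\lambda-k)+(k+1)$ in $H$.

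\section{Construction of $(2,k)$-connected graphs for odd $k$}\label{secconstr}

In this section $\ell=2$ and $k\geq3$ is odd. A $(2,k)$-connected graph $G=(V,E)$ is \emph{minimal} if no edge can be deleted without losing this property. Then every edge enters a tight bi-set, and there is no loop. Part (b) of the next claim is due to Kaneko and Ota \cite{KO}; we include a short proof.

\begin{claim}\label{KO}
Let $G$ be a minimal $(2,k)$-connected graph.
\begin{itemize}
\item[(a)] Any two vertices are joined by at most $k$ edges.
\item[(b)] If an edge enters a tight bi-set, then its inner-set contains a vertex of degree $2k$.
\end{itemize}
\end{claim}
\begin{proof}
(a) If more than $k$ edges join $u$ and $v$, then a tight bi-set entered by them has an empty wall. One of its sides, say that of $u$, has at least two vertices. Moving $u$ to the wall gives a deficient bi-set.

(b) It suffices to consider a tight bi-set $\X$, entered by an edge, whose inner-set is minimal. If $X_I$ is a single vertex, then its degree is $2k$ by (a). Otherwise, by Claim \ref{conn}, there is an edge $e$ inside $X_I$. It enters a tight bi-set $\Y$. Both $\X\sqcap\Y$ and $\X\sqcap\ov{\Y}$ are entered by $e$ and have smaller inner-sets than $\X$, so their values exceed $2k$. By submodularity, $\X\sqcup\Y$ and $\X\sqcup\ov{\Y}$ are trivial, that is, $V\setminus X_O\subseteq w(\Y)$. Hence $w(\Y)=V\setminus X_O$ is a single vertex and $\hat d_G(\Y)=k$. Now the walls of $\X\sqcap\Y$ and $\X\sqcap\ov{\Y}$ partition $w(\X)$, and counting edges gives
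\[
f_G(\X\sqcap\Y)+f_G(\X\sqcap\ov{\Y})\leq f_G(\X)+2\hat d_G(\Y)=4k,
\]
a contradiction.
\end{proof}

Let $G$ be $(2,k)$-connected and $t\in V$. A \emph{$t$-set} is a set $X\subseteq V-t$ with $d_{G-t}(X)=k$. It induces a connected subgraph, and $\ov X=(V-t)\setminus X$ is a $t$-set as well. Two $t$-sets $X,Y$ do not \emph{cross}: one of $X\cap Y$, $X\cap\ov Y$, $\ov X\cap Y$, $\ov X\cap\ov Y$ is empty. Otherwise all four would be $t$-sets by submodularity, and $d_{G-t}(X)$ would be even. A vertex $v$ is a \emph{$t$-leaf} if $\{v\}$ is a $t$-set.

We call the inner-sets of the members of an obstacle its \emph{pieces}. If an obstacle at a vertex $s$ of $G$ has center $t$, then each piece $Y$ is a $t$-set, and $\ov Y$ contains $s$ and at least one more vertex.

\begin{claim}\label{center}
Let $X$ be a $t$-set, let $s\in X$ have degree $2k$, and consider an obstacle at $s$ with center $t'\neq t$. Then $t'\in X$, and each piece $Y$ satisfies $Y\subseteq X$ or $\ov Y\subseteq X$.
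\end{claim}
\begin{proof}
Let $A$ be a $t$-set avoiding $t'$, and $B$ a $t'$-set avoiding $t$, with $A\cap B\neq\emptyset$. At least $2k$ edges leave $A\cap B$, and each of them lies in one of the $k$-element sets $\delta_{G-t}(A)$ and $\delta_{G-t'}(B)$. Therefore
\begin{equation}\label{corner}
\delta_G(A\cap B)\text{ is the disjoint union of }\delta_{G-t}(A)\text{ and }\delta_{G-t'}(B).
\end{equation}

Suppose that $t'\notin X$. An edge $st'$ lies in $\delta_{G-t}(X)$ and has no end in a piece. By \eqref{corner}, the pieces avoiding $t$ are thus contained in $\ov X$. At most $k$ edges join $s$ to $\ov X$, so there is a piece $Y$ containing $t$, and $d_G(s,Y)\geq k$. Then
\[
d_{G-t'}(Y+s)=k+\bigl(2k-d_G(s,t')\bigr)-2d_G(s,Y)<k,
\]
although $Y+s\neq V-t'$. This contradiction shows that $t'\in X$.

Let $Y$ be a piece and $e$ an edge from $s$ to $Y$. Suppose that $t\notin Y$ and $Y$ meets $\ov X$. By \eqref{corner} for $\ov X$ and $Y$, the edge $e$ has an end in $\ov X\cap Y$. But then it lies in both $\delta_{G-t}(\ov X)$ and $\delta_{G-t'}(Y)$, against \eqref{corner}. So $t\notin Y$ implies $Y\subseteq X$. If $t\in Y$, then $\ov Y$ avoids $t$. As $e$ has no end in $\ov X\cap\ov Y$, this set is empty by \eqref{corner}, and $\ov Y\subseteq X$.
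\end{proof}

\begin{lemma}\label{leaves}
Let $G$ be a minimal $(2,k)$-connected graph on at least four vertices, with an obstacle at every vertex of degree $2k$. Choose a vertex $t$ and a $t$-set $X$ with $|X|\geq2$ so that $|X|$ is minimum. Then every vertex of $X$ is a $t$-leaf.
\end{lemma}
\begin{proof}
The choice is possible: by Claim \ref{KO}(b) there is an obstacle, and $|\ov Y|\geq2$ for each of its pieces $Y$. For any $t'$, a $t'$-leaf has degree $2k$ by Claim \ref{KO}(a), and every obstacle at it has center $t'$ by Claim \ref{center}.

Let $s\in X$ have degree $2k$, and suppose that an obstacle at $s$ has center $t'\neq t$. By Claim \ref{center}, $t'\in X$, and for each piece $Y$ one of $Y,\ov Y$ lies in $X-t'$. By the choice of $X$, each piece is a single vertex of $X$. So all neighbors of $s$ in $G-t'$ are $t'$-leaves in $X$. The same argument applies to each of them. Since $G-t'$ is connected, we get $t\in X$, which is false.

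Thus the obstacles at $s$ have center $t$. Let $Y$ be a piece that meets $X$. Since $s\in X\cap\ov Y$ and $X,Y$ do not cross, $Y$ or $\ov Y$ is a proper subset of $X$. By the choice of $X$, the piece $Y$ is a single vertex. So the neighbors in $X$ of any vertex of $X$ of degree $2k$ are $t$-leaves. Such a vertex exists by Claim \ref{KO}(b). As $G[X]$ is connected and $|X|\geq2$, the lemma follows.
\end{proof}

Let $kK_3$ be the triangle with every edge taken $k$ times. Operations (a) and (b) below are those of \cite{DS}. Operation (c) is modelled on the one that Mader \cite{M} uses for odd edge-connectivity.

\begin{theo}\label{constr}
Let $k\geq3$ be odd. The $(2,k)$-connected graphs are exactly the graphs that can be built from $kK_3$ by the following operations.
\begin{itemize}
\item[(a)] Add an edge.
\item[(b)] Pinch $k$ edges that have at most $k$ ends at each vertex.
\item[(c)] Choose a vertex $t$. Pinch $\frac{k-1}2$ edges not incident to $t$ into a new vertex $z$. Then pinch $\frac{k-1}2$ edges, none incident to $t$ and not all incident to $z$, into a new vertex $z'$. Add one edge $zz'$, $k$ edges $zt$ and $k$ edges $z't$.
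\end{itemize}
\end{theo}
\begin{proof}
We first check that the operations preserve $(2,k)$-connectivity. This is clear for (a). After (b), consider a bi-set both of whose sides contain old vertices. Its value is at least that of its restriction to the old graph, since a new vertex in the wall costs at most $k$ edges and contributes $k$. If one side is the new vertex alone, the value is at least $2k$ by the condition in (b).

Let $G=(V,E)$ arise from a $(2,k)$-connected graph $G'$ by (c). In $G-t$, the vertices $z,z'$ have degree $k$, and the set $\{z,z'\}$ has degree at least $2(k-1)-(k-3)>k$. Pinching does not decrease the cuts that separate old vertices, so $G-t$ is $k$-edge-connected. It remains to consider a non-trivial $\X$ with $|w(\X)|\leq1$ and $t\notin X_O$.

Suppose that $X_I$ meets $\{z,z'\}$. Then $k$ edges at $t$ enter $\X$. A further contribution of $k$ comes from the wall if it is non-empty, from the other new vertex if $X_I=V-t$, and from $G-t$ otherwise. Suppose now that $X_I$ consists of old vertices. If the wall is $\{z\}$ or $\{z'\}$, then at most $\frac{k-1}2$ edges of $\delta_{G'}(X_I)$ have been routed through it, so $f_G(\X)\geq2k-\frac{k-1}2+k$. Otherwise $f_G(\X)\geq f_{G'}(\X)\geq2k$.
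\medskip

For the converse, let $G$ be $(2,k)$-connected. We use induction on the number of edges. By (a) we may assume that $G$ is minimal. If it has three vertices, it is $kK_3$. If it has more, and there is no obstacle at some vertex of degree $2k$, then by Theorem \ref{DS} and Claim \ref{KO}(a) it arises by (b) from a smaller $(2,k)$-connected graph. So we may take $t$ and $X$ as in Lemma \ref{leaves}. Since $k=d_{G-t}(X)\equiv k|X|\pmod2$, we have $|X|\geq3$.

Let $e=zz'$ be an edge inside $X$ and let $K=G-t-e$. A $t$-set $Y$ that separates $z$ from $z'$ does not cross $X$. So $Y$ or $\ov Y$ is a proper subset of $X$, hence equal to $\{z\}$ or $\{z'\}$. It follows that any two vertices of $K$ other than $z,z'$ are joined by $k$ edge-disjoint paths. Moreover $K$ is $(k-1)$-edge-connected, and $z,z'$ have the even degree $k-1$ in $K$. Apply Theorem \ref{classic}(b) at $z'$. The result is still $(k-1)$-edge-connected, so it has no loop at $z$. Apply the theorem again at $z$. We obtain a $k$-edge-connected graph $K'$.

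Let $G'$ be $K'$ together with $t$ and its edges to $V(K')$. The edges created at $z'$ are not all incident to $z$, since otherwise $d_{G-t}(\{z,z'\})=k-1$. Each $t$-leaf is joined to $t$ by exactly $k$ edges. So $G$ arises from $G'$ by (c), and it remains to show that $G'$ is $(2,k)$-connected.

Let $X'=X\setminus\{z,z'\}$, which is non-empty. As $d_{K'}(\ov X)\geq k=d_K(\ov X)$, no new edge lies inside $\ov X$. So contracting $X'$ in $G'$ and contracting $X$ in $G$ give the same graph, up to loops. Since $G'-t=K'$, we need only consider a non-trivial bi-set $\Y$ of $G'$ with $|w(\Y)|\leq1$ and $t\notin Y_O$.

Suppose that $Y_I$ meets $X'$. Then $k$ edges between $X'$ and $t$ enter $\Y$. A further contribution of $k$ comes from the wall if it is non-empty. It comes from $d_G(t,\ov X)=d_G(\ov X)-k\geq k$ if $Y_I=V(K')$, and from $K'$ otherwise. Suppose now that $Y_I\subseteq\ov X$. If $w(\Y)\subseteq\ov X$, then $f_{G'}(\Y)=f_G(\Y)\geq2k$. If the wall is a vertex of $X'$, then at most $k$ edges join it to $Y_I$, so $f_{G'}(\Y)\geq d_{G'}(Y_I)=d_G(Y_I)\geq2k$.
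\end{proof}

The graph used in \cite{DS} to show that (a) and (b) do not suffice is $K_4$ with a fifth vertex joined three times to each of its vertices. It arises from $3K_3$ by a single operation (c).

\section{Augmentation theorem}

We return to arbitrary $\ell\geq2$ and $k\geq2$. For a graph $G=(V,E)$ with $|V|>\ell$, let $\gamma(G)$ be the least number of new edges whose addition makes $G$ $(\ell,k)$-connected. Let
\[
\alpha(G)=\max\sum_{\X\in\mathcal X}\bigl(\ell k-f_G(\X)\bigr),
\]
where $\mathcal X$ ranges over the families of pairwise innerly-disjoint non-trivial bi-sets of $V$. As in \cite{F} and \cite{DS}, we add a new vertex to $G$ and then split it off. The form of the result is that of Jackson and Jord\'an \cite{JJ} for $k=1$.

\begin{theo}\label{aug}
Let $\ell\geq2$, $k\geq2$, and let $G$ be a graph on more than $\ell$ vertices.
\begin{itemize}
\item[(a)] If $\alpha(G)\geq n_1$, then $\gamma(G)=\lceil\alpha(G)/2\rceil$.
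\item[(b)] Whatever the value of $\alpha(G)$, an optimal set of new edges can be found in time $2^{(\ell k)^{O(1)}}(|V|+|E|)^{O(1)}$.
\end{itemize}
\end{theo}
\begin{proof}
An edge enters at most two members of an innerly-disjoint family, so $\gamma(G)\geq\lceil\alpha(G)/2\rceil$. Join a new vertex $s$ to every vertex of $G$ by $\lambda$ edges, and delete edges at $s$ until the graph $H$ is $s$-minimal. Let $m=d_H(s)$. An edge at $s$ enters at most one member of an innerly-disjoint family, so $m\geq\alpha(G)$.

Suppose that $m\geq n_1$. The family $\C$ of Lemma \ref{minimal} gives $m=\sum_{\X\in\C}(\lambda-f_G(\X))$, so $m=\alpha(G)$. If $m$ is even, then $H$ is $3\lambda$-good, and Lemma \ref{good} yields $m/2$ suitable new edges. If $m$ is odd, apply Lemma \ref{minimal}(b) with a neighbor $t$ of $s$. The graph $H-su+ut$ is $3\lambda$-good, and Lemma \ref{good} yields $(m+1)/2$ suitable new edges, counting $ut$. Hence $\gamma(G)=\lceil m/2\rceil$. This proves (a).

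Suppose that $m<n_1$. We show that some optimal set $F$ has all its ends in $N_H(s)$. Let $F$ be optimal, $xy\in F$ and $G'=G+F-xy$. The bi-sets deficient in $G'$ have value $\lambda-1$ and are entered by $xy$. By submodularity, those with $x$ in their inner-set have a smallest member $\X$. It is deficient in $G$, so $X_I$ contains a vertex $x'\in N_H(s)$. The edge $x'y$ enters every bi-set deficient in $G'$, so it can replace $xy$. Repeating this moves all the ends into $N_H(s)$. An optimal set has no loop and at most $\lambda$ copies of each edge, so $\gamma(G)$ is found by testing at most $(\lambda+1)^{n_1^2}$ sets.

Each connectivity test, here and in the construction of $H$, reduces to one maximum flow computation for each pair of vertices of $V$. So in both cases $\gamma(G)$ can be computed within the time stated in (b). To find an optimal set, try all pairs of vertices for an edge whose addition lowers $\gamma$ by one, add it, and repeat. There are at most $\lambda|V|^2$ rounds.
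\end{proof}

The example after Theorem \ref{main} has $\lceil\alpha(G)/2\rceil\leq\lceil3k/2\rceil<2k\leq\gamma(G)$. So for every $\ell\geq3$ the formula in (a) needs a lower bound on $\alpha(G)$, whereas by \cite{DS} it needs none for $\ell=2$.

\end{document}
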